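\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mn}{\overline{\mathcal M}_{0,n}(X,\beta)}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathrm B}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Integral tautological classes]{Integral Tautological Classes on the Moduli Spaces of Stable Maps to Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $G/P$, we determine the primes at which the cohomology and the Chow rings of the stacks of genus zero stable maps are tautological. We also give generators for the integral Chow rings of the pointed stacks, and we show that the Grothendieck groups are always tautological over $\ZZ$.
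\end{abstract}

\maketitle

Keel's description of the cohomology of $\overline M_{0,n}$ by boundary classes is valid over the integers \cite{Ke}. Its generalizations to stable maps use rational coefficients. Oprea proved that the rational cohomology of $\Mn$ is tautological when $X$ is an $SL$ flag variety, and conjectured the same for the rational Chow ring when $X$ is any $G/P$ \cite{O}. He gave a second proof for projective spaces \cite{O1} and treated divisors for all $G/P$ \cite{O2}. Musta\c t\u a and Musta\c t\u a found presentations for projective spaces \cite{MM}. Over $\ZZ$, Cavalieri and Fulghesu computed the Chow ring of the open stratum $\mathcal M_{0,0}(\PP^r,d)$ for odd $d$ and for $d=2$ \cite{CF1,CF2}.

In this paper we find exactly which denominators Oprea's theorem needs, for every flag variety, degree and number of markings. We then supply the classes that are missing at the other primes.

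\subsection{The tautological rings over the integers.}
Let $X=G/P$, with $G$ a simply connected semisimple complex group. The Schubert curves $\ell_i$ form a basis of $H_2(X,\ZZ)$. For an effective class $\beta=\sum d_i\ell_i$ and a prime $p$, put
$$\lfloor\beta/p\rfloor=\sum\lfloor d_i/p\rfloor\,\ell_i.$$
For a stable tree $\Gamma$, let $\Mb(\Gamma)$ be the associated fibered product of stable map spaces. Forgetful and gluing morphisms are representable and projective, so Definition 1 of \cite{O} makes sense with integer coefficients.

\begin{definition}\label{def1}
The rings $R^\star(\Mb(\Gamma))\subset A^\star(\Mb(\Gamma))$ form the least system of subrings of the integral Chow rings which contains all evaluation classes $ev^\star\alpha$ and is stable under forgetful and gluing pushforwards. We call $A^\star\otimes\ZZ_{(p)}$, or $H^\star(-,\ZZ_{(p)})$, \emph{tautological} if it is spanned by the image of $R^\star$.
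\end{definition}

\begin{theorem}\label{main}
Let $X=G/P$ and let $p$ be a prime. The following are equivalent:
\begin{itemize}
\item[(a)] $A^\star(\Mn)\otimes\ZZ_{(p)}$ is tautological;
\item[(b)] $H^\star(\Mn,\ZZ_{(p)})$ is tautological;
\item[(c)] $c_1(X)\cdot\lfloor\beta/p\rfloor\le2$, and, if $(n,p)=(0,2)$, the class $\beta$ is not divisible by $2$.
\end{itemize}
\end{theorem}

In particular, it always suffices to invert $(\max_i d_i)!$. Tensoring with $\mathbb Q$ gives the main theorem of \cite{O}, as well as Conjecture 1 there over $\CC$. For degree $d$ maps to a Grassmannian other than $\PP^1$, condition (c) reads $p>d$.

\subsection{Generators at all primes.}
The denominators in Theorem \ref{main} come from permutations of points and of branches. For instance, the curves meeting a Schubert variety at $k$ unordered points define a divided $k$th power of a $\kappa$ class. In Definition \ref{def2} we attach such conditions to the vertices of a dual graph, along with characteristic classes of cotangent lines, and divide by the symmetries. We call the results \emph{decorated classes}.

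\begin{theorem}\label{chow}
Let $X=G/P$. For $n\geq1$, the decorated classes span the integral Chow ring of $\Mn$. For $n=0$, the pushforwards of the decorated classes of $\Mb_{0,1}(X,\beta)$ span the integral Chow ring if $\beta$ is not divisible by $2$. Otherwise the quotient by their span is killed by $2$.
\end{theorem}

In $K$-theory there are no exceptions, and no new kind of class is needed. The decorated classes take the form
\begin{equation}\label{kgen}
\Big(\zeta_{\Gamma\star}\Big(\chi\otimes\bigotimes_v ev_v^\star\OO_{X_v}\otimes\bigotimes_b R\pi_{v(b)\star}\,ev^\star\OO_{X_b}\Big)\Big)^{\Sigma}.
\end{equation}
Here $\zeta_\Gamma$ is a gluing morphism, $\pi_v$ is the forgetful morphism at the vertex $v$, and $X_v,X_b$ are Schubert varieties. The finite group $\Sigma$ permutes the factors, and $\chi$ is built from cotangent lines and representations of subgroups of $\Sigma$. These are the operations of Givental's permutation-equivariant quantum $K$-theory \cite{Gi}.

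\begin{theorem}\label{ktheory}
For all $X=G/P$, $\beta$ and $n\ge0$, the group $K_0(\Mn)$ is spanned over $\ZZ$ by the classes \eqref{kgen}, pushed forward from $\Mb_{0,1}(X,\beta)$ when $n=0$. It is free of finite rank, and the pairing given by the Euler characteristic of the tensor product is unimodular.
\end{theorem}

Thus a class in $K_0$ is determined by its pairings with tautological classes.

\subsection{Outline of the argument.}
A based rational curve in $X$ is determined by its principal parts at the points where it leaves the big cell. This viewpoint is due to Gravesen \cite{Gr} and to Boyer, Hurtubise, Mann and Milgram \cite{BHMM,BHM}; see also \cite{FM}. We use it to show that every class on a space of morphisms comes from a space of finite jets. The jet spaces can be cut into affine pieces, in the manner of Totaro's treatment of symmetric products \cite{To}. A translation argument handles the boundary fibered products, replacing Lemma 3 of \cite{O}. None of these steps introduces denominators.

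To detect non-tautological classes we restrict to a family of curves with $p$ identical moving tails. Modulo $p$, tautological classes do not see the motion of the tails, but a suitable Chern class does.

\vskip.1in
\noindent{\bf Conventions.}
\begin{itemize}
\item[(i)] All stacks are quotient stacks over $\CC$. Their Chow groups \cite{EG}, Grothendieck groups \cite{Th} and cohomology are the equivariant ones.
\item[(ii)] The letter $h$ stands for either the Chow group or the Grothendieck group of coherent sheaves, and $h^H(Y)=h([Y/H])$. On smooth spaces $h$ is a contravariant ring. We use the right exact localization sequence and base change in Tor-independent squares.
\item[(iii)] An \emph{affine tower} is a composition of torsors under equivariant vector bundles. Pullback along an affine tower is an isomorphism on $h$.
\item[(iv)] Non-representable pushforwards occur only in $K$-theory, where they include taking invariants under a finite group.
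\end{itemize}

\subsection{Organization.}
Section 1 defines the decorated classes. Section 2 proves Theorems \ref{chow} and \ref{ktheory}, and Section 3 proves Theorem \ref{main}. Section 4 lists what is left open.

\section{Preliminaries on the tautological classes}

\subsection{Trees and strata.}\label{strata}
Let $\Gamma$ be a stable tree with vertex set $V$ and degrees $\beta_v=\sum d_{v,i}\ell_i$. We write $\zeta_\Gamma:\Mb(\Gamma)\to\Mn$ for the gluing morphism. We write $\pi_v:\mathcal C_v\to\Mb(\Gamma)$ for the universal curve of the vertex $v$; it is a forgetful morphism. Automorphisms of $\Gamma$ are required to fix the legs.

If $n\ge1$, each vertex has a \emph{root flag}, the one pointing to the first leg. Let $ev_v$ and $\psi_v$ be the evaluation map and the cotangent class at this flag. We place the root flag at $\infty\in\PP^1$, and let $\Aff$ be the group of automorphisms of $(\PP^1,\infty)$.

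Let $N_v$ parametrize a map in $\Mor_{\beta_v}(\PP^1,X)$ together with distinct points of $\mathbb A^1$ indexed by the other flags at $v$. The matching conditions along the edges define a closed subscheme $N_\Gamma\subset\prod N_v$. The stratum of maps with dual graph $\Gamma$ is
$$[N_\Gamma/H],\qquad H=\Aff^V\rtimes\Aut(\Gamma).$$

\subsection{Additive generators.}
Put $\kappa_{v,a}(\alpha)=\pi_{v\star}(\psi^a\,ev^\star\alpha)$, where $\psi$ and $ev$ refer to the extra point of $\mathcal C_v$. The next lemma is standard with rational coefficients; see the appendices of \cite{GP2} and \cite{O}. We check that no denominators occur.

\begin{lemma}\label{additive}
The ring $R^\star(\Mn)$ is spanned over $\ZZ$ by the classes $\zeta_{\Gamma\star}\theta$, where $\theta$ is a monomial in cotangent classes, evaluation classes and the $\kappa_{v,a}(\alpha)$.
\end{lemma}

\begin{proof}
A flag $f$ at $v$ gives a section $\Delta_f$ of $\pi_v$, which is a gluing morphism, and $\psi_f=-\pi_{v\star}(\Delta_f^2)$. So the listed classes are tautological.

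Conversely, take the spans of such classes on all the stacks $\Mb(\Gamma)$. They are stable under gluing. The fibered product of two gluing morphisms is a disjoint union of stacks $\Mb(\Gamma'')$, with excess class $\prod(-\psi_f-\psi_{f'})$ over the common edges. A $\kappa$ class pulls back to a sum of $\kappa$ classes. Hence the spans are rings. Finally, on $\mathcal C_v$ we have
$$\psi_f=\pi_v^\star\psi_f+\Delta_f,\qquad \kappa_{v,a}(\alpha)=\pi_v^\star\kappa_{v,a}(\alpha)+\psi^{a-1}ev^\star\alpha,$$
with the last term absent for $a=0$. Expand a monomial using these identities. A term containing some $\Delta_f$ is pushed forward by restricting to that section. The other terms give $\kappa$ classes. So the spans are stable under forgetful pushforward.
\end{proof}

\subsection{The decorated classes.}
We need a target for evaluation at $k$ unordered points. Let $X^{\langle k\rangle}$ be the stack of maps $F\to X$, where $F$ is a finite scheme of length $k$ and of embedding dimension at most two. The stack of such $F$ has the smooth atlas $\mathrm{Hilb}^k(\mathbb A^2)$, and $X^{\langle k\rangle}$ is smooth over it. Choosing a basis of $\OO_F$ presents $X^{\langle k\rangle}$ as a smooth quotient by $GL_k$. The reduced $F$ form the open substack $[X^k/S_k]$, and $X^{\langle1\rangle}=X$. For a Schubert variety $Z$, let $\Omega^k(Z)\subset X^{\langle k\rangle}$ be the closure of $[Z^k/S_k]$.

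\begin{definition}\label{def2}
Let $n\geq 1$. A \emph{decoration} $\tau$ of $\Gamma$ consists of:
\begin{itemize}
\item a finite set $I$, a map $b\mapsto v(b)$ from $I$ to $V$, and integers $k_b\geq1$;
\item Schubert varieties $X_v$ for $v\in V$, and $X_b$ for $b\in I$;
\item a finite group $\Sigma_\tau$ acting on $\Gamma$ and $I$ and preserving these data.
\end{itemize}
In Chow theory we require $\Sigma_\tau$ to act faithfully on $\Gamma$. In $K$-theory we require all $k_b=1$.

Let $\mathcal H_\tau$ be the fibered product over $\Mb(\Gamma)$ of the relative Hilbert schemes of $k_b$ points on $\mathcal C_{v(b)}$, or more precisely the closure in it of the part over smooth curves. Consider
$$ev:\mathcal H_\tau\to X^V\times\prod_bX^{\langle k_b\rangle}\ \supset\ \Omega_\tau=\prod_vX_v\times\prod_b\Omega^{k_b}(X_b).$$
The cotangent lines at the root flags give a map $[\mathcal H_\tau/\Sigma_\tau]\to\BB(\Gm^V\rtimes\Sigma_\tau)$. A \emph{decorated class} is the pushforward of
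$$\chi\cdot ev^\star[\Omega_\tau],\qquad\chi\in h\big(\BB(\Gm^V\rtimes\Sigma_\tau)\big),$$
along $[\mathcal H_\tau/\Sigma_\tau]\to\Mn$.
\end{definition}

In $K$-theory, $[\Omega_\tau]$ is the structure sheaf, and we recover \eqref{kgen}. In Chow theory the last morphism is representable, and the factors with $k_b>1$ are multiple-point classes in the spirit of \cite{Kl}. If $\Sigma_\tau$ is trivial and all $k_b=1$, the decorated class is the gluing pushforward of a polynomial in the $\psi_v$ times $\prod ev_v^\star[X_v]\prod\kappa_{v(b),0}([X_b])$.

\section{Stable maps to $G/P$}

\subsection{Big cells.}
Let $X'$ be the variety of pairs $(x,Q)$, where $Q$ is a parabolic subgroup opposite to the stabilizer of $x$. It is the quotient of $G$ by a Levi subgroup of $P$. The central series of the unipotent radical of $P$ makes $X'\to X$ an affine tower.

The unipotent radical $U_Q$ of $Q$ acts simply transitively on an open neighborhood of $x$, the big cell of $Q$. The complement is a union of prime divisors $\partial_i(Q)$, with $\partial_i(Q)\cdot\ell_j=\delta_{ij}$. The next lemma says that a principal part depends only on a jet of bounded order.

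\begin{lemma}\label{rigid}
Let an affine group $U$ act on a smooth variety $Z$ with a free dense orbit, whose complement is a divisor $\partial$. There is an integer $m\geq1$ with the following property. Let $g,g'\in Z(\CC[[t]])$ both meet $\partial$ with multiplicity $e$, where $1\le e<\infty$, and suppose they agree modulo $t^{me}$. Then the element $\phi\in U(\CC((t)))$ with $g'=\phi g$ lies in $U(\CC[[t]])$.
\end{lemma}

\begin{proof}
Choose generators $y_j$ of $\CC[U]$ vanishing at the identity. For $z,z'$ in the open orbit, let $\delta(z',z)\in U$ carry $z$ to $z'$. Cover $Z$ by finitely many open sets $Z_0$ on which $\partial$ has an equation $s$. For $b$ large, all the functions
$$s(z')^b\,s(z)^b\,y_j(\delta(z',z))$$
are regular on $Z_0\times Z_0$. They vanish on the diagonal, so they have order at least $me$ along $(g',g)$. Hence $y_j(\phi)$ has order at least $(m-2b)e$. Take $m\geq2b$.
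\end{proof}

Fix such an $m$ for the action of $U_Q$ on $X$. It works for all $Q$, as these are conjugate.

\subsection{Morphisms and their jets.}\label{jets}
In this subsection and the next, $V$ is any finite set with effective classes $\beta_v$, and $\Sigma$ is a group of permutations of $V$ preserving them. Put
$$H=\Aff^V\rtimes\Sigma,\qquad M=\prod_v\Mor_{\beta_v}(\PP^1,X),\qquad S=\prod_{v,i}\Sym^{d_{v,i}}\PP^1.$$
A point $E=(E_{v,i})$ of $S$ defines the divisors
$$D_v=\infty+m\sum_iE_{v,i}.$$
Let $J\to S$ be the scheme of tuples of maps $g_v:D_v\to X$. Since $X$ is smooth and the $D_v$ are finite and flat over $S$, the scheme $J$ is smooth over $X^V\times S$, via evaluation at $\infty$. Restriction to the $D_v$ and projection give $H$-equivariant maps
$$J\xleftarrow{\ e\ }M\times S\xrightarrow{\ \pi\ }M.$$

\begin{lemma}\label{key}
The map $\pi_\star e^\star:h^H(J)\to h^H(M)$ is surjective.
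\end{lemma}

\begin{proof}
We may replace $M$ and $J$ by their pullbacks $M'$ and $J'$ along the affine tower $(X')^V\to X^V$. Each vertex then carries a parabolic $Q_v$ whose big cell contains the image of $\infty$.

Consider the smooth group scheme over $(X')^V\times S$ whose fiber consists of the tuples of maps $u_v:D_v\to U_{Q_v}$ with $u_v(\infty)=1$. It acts on $J'$. Let $q:\mathcal G\to M'\times S$ be its pullback, and define
$$a:\mathcal G\to J',\qquad(u,f,Q,E)\mapsto(u\cdot f|_D,\,Q,\,E).$$
The restriction of $a$ to the identity section is $e$.

\emph{Step 1: the map $a$ is smooth.} Both sides are smooth over $(X')^V\times S$. So we may work on a fiber, at one vertex, and, after translating, at $u=1$. The action of $\mathfrak u=\mathrm{Lie}\,U_Q$ gives an exact sequence
\begin{equation}\label{tangent}
0\to\mathfrak u\otimes\OO_{\PP^1}\to f^\star T_X\to\mathcal N\to0
\end{equation}
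with $\mathcal N$ torsion. Put $\mathcal I=\OO(-\infty)/\OO(-D)$. The differential of $a$ is
$$H^0(\mathfrak u\otimes\mathcal I)\oplus H^0(f^\star T_X(-\infty))\to H^0(f^\star T_X\otimes\mathcal I).$$
The cokernel of the first summand is $H^0(\mathcal N\otimes\mathcal I)$, a quotient of $H^0(\mathcal N(-\infty))$. The second summand surjects onto the latter because $H^1(\OO(-1))=0$.

\emph{Step 2: the graph of the polar divisors.} Let $\sigma:M'\to M'\times S$ be the section $E_{v,i}=f_v^\star\partial_i(Q_v)$. Let $W\subset J'$ be the locus where $g_v$ maps the scheme $E_{v,i}$ into $\partial_i(Q_v)$ for all $v,i$. It is closed, and we give it the reduced structure.

The divisors $\partial_i(Q_v)$ are $U_{Q_v}$-stable, and both $E_{v,i}$ and $f_v^\star\partial_i(Q_v)$ have degree $d_{v,i}$. Hence
$$a^{-1}(W)=q^{-1}(\sigma(M'))=:\mathcal G_\sigma$$
as sets. Both sides are reduced, so this is an equality of schemes. The image $W^\circ=a(\mathcal G_\sigma)$ is open in $W$ and smooth.

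\emph{Step 3: a retraction.} We claim that the projection $\mathcal G_\sigma\to M'$ is constant on the fibers of $a$. Two points of a fiber give, at each vertex, maps $f,f'$ with the same $Q$, the same polar divisors and the same value at $\infty$. Moreover $f'|_D=u\cdot f|_D$ for some $u\in U_Q(D)$.

Write $f'=\phi f$ for a rational map $\phi$ from $\PP^1$ to $U_Q$. It is regular away from the polar divisors. At a point of these, lift $u$ to the formal disc and apply Lemma \ref{rigid} to $uf$ and $f'$. This shows that $\phi$ is regular there too. So $\phi$ is constant, and $\phi(\infty)=1$ gives $f=f'$.

The scheme $\mathcal G_\sigma\times_{W^\circ}\mathcal G_\sigma$ is smooth, hence reduced, so its two maps to $M'$ agree. By descent, the projection is $r\circ a$ for an equivariant morphism $r:W^\circ\to M'$.

\emph{Step 4: conclusion.} Given $c\in h^H(M')$, extend $r^\star c$ from $W^\circ$ to $W$, and let $\alpha\in h^H(J')$ be the pushforward of the extension. Flat base change gives $a^\star\alpha=q^\star\sigma_\star c$. Restricting to the identity section, we get $e^\star\alpha=\sigma_\star c$. Thus $c=\pi_\star e^\star\alpha$.
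\end{proof}

\subsection{Classes on the jet spaces.}
Decorations make sense for the pair $(V,\Sigma)$, with $\Sigma_\tau$ acting on $V$ through $\Sigma$. Put $H_\tau=\Aff^V\rtimes\Sigma_\tau$ and $S_\tau=\prod_b\Sym^{k_b}\PP^1$. By homotopy invariance, $h(\BB H_\tau)=h(\BB(\Gm^V\rtimes\Sigma_\tau))$. Let $c(\tau,\chi)$ be the pushforward of $\chi\cdot ev^\star[\Omega_\tau]$ along
$$[M\times S_\tau/H_\tau]\to[M/H].$$

\begin{lemma}\label{generators}
{\rm(i)} The classes $c(\tau,\chi)$ span $h^H(M)$.

{\rm(ii)} If $\Sigma$ is trivial and $p>d_{v,i}$ for all $v,i$, then the $\ZZ_{(p)}$-algebra $A^\star_H(M)\otimes\ZZ_{(p)}$ is generated by the classes $\psi_v$, $ev_v^\star\alpha$ and $\kappa_{v,0}(\alpha)$.
\end{lemma}

\begin{proof}
(i) We stratify $J$. Given $(E,g)\in J$, call $z\neq\infty$ on the $v$th line a \emph{pole} if the vector $\mu=(\mathrm{mult}_zE_{v,i})_i$ is nonzero. Its \emph{label} is $(v,\mu,C)$, where $C$ is the Schubert cell containing $g_v(z)$. The \emph{type} of $(E,g)$ records the number of poles with each label, and the analogous pairs $(\mu_v,C_v)$ at the points $\infty$.

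Order the types first by the number of poles, and then by the sum of the dimensions of all the cells. Under specialization the type either stays the same or becomes smaller. Fix a type, let $J_0$ be its reduced locus, and let $J_<$ be the closed union of all smaller strata.

The type defines a decoration $\tau$, in which $X_v$ and $X_b$ are the closures of the cells.
\begin{itemize}
\item In Chow theory, $I$ is the set of labels that occur, $k_b$ is the number of poles with label $b$, and $\Sigma_\tau$ is the stabilizer of the type in $\Sigma$.
\item In $K$-theory, $I$ is the set of poles. The group $\Sigma_\tau$ consists of all pairs formed by an element of that stabilizer and a compatible permutation of the labeled set $I$.
\end{itemize}
Map $S_\tau$ to $S$ by sending $(F_b)$ to
$$E_{v,i}=\mu_{v,i}\,\infty+\sum_{v(b)=v}\mu_{b,i}F_b,$$
and put $J_\tau=J\times_SS_\tau$. As $F_b\subset D_{v(b)}$, the evaluation map to $X^V\times\prod X^{\langle k_b\rangle}$ is defined on $J_\tau$. Let $\nu:[J_\tau/H_\tau]\to[J/H]$ be the natural proper map.

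Let $S_\tau^\circ\subset S_\tau$ be the open set where the points on each line are distinct and different from $\infty$. Over its complement there are fewer poles, so $\nu$ lands in $J_<$. Over $S_\tau^\circ$ the evaluation map is smooth. Let $O\subset J_\tau$ be the locus over $S_\tau^\circ$ where all the points map to the prescribed cells. Away from $\nu^{-1}(J_<)$, it follows that $ev^\star[\Omega_\tau]=[O]$.

In characteristic zero, $S_\tau^\circ$ is finite \'etale over its image in $S$, so $O\to J_0$ is finite \'etale. In Chow theory this map is bijective. In $K$-theory it is a torsor under the kernel of $\Sigma_\tau\to\Sigma$. In both cases $\nu$ identifies $[O/H_\tau]$ with the stratum $[H\cdot J_0/H]$.

The map $O\to S_\tau^\circ$ is an affine tower: first choose the values of $g$ in the cells, and then raise the order of the jets one step at a time. Also, $S_\tau^\circ$ is open in the affine space $\prod\Sym^{k_b}\mathbb A^1$, on which $H_\tau$ acts by affine-linear maps. Therefore $h(\BB H_\tau)\to h^{H_\tau}(O)$ is surjective.

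By induction on the type, the classes $\nu_\star(\chi\cdot ev^\star[\Omega_\tau])$ span $h^H(J)$. Both $M\times S$ and $J$ are flat over $S$, so $e$ and $\nu$ are Tor-independent. Hence $\pi_\star e^\star$ sends these classes to the $c(\tau,\chi)$. Now apply Lemma \ref{key}.

(ii) Repeat the argument in Chow theory, with $I$ the set of poles, all $k_b=1$, and $\Sigma_\tau$ trivial. The degree of the \'etale cover $O\to J_0$ is a product of factorials of integers not exceeding $\max d_{v,i}$. It is a unit in $\ZZ_{(p)}$, so pushforward along the cover is surjective. The resulting classes $c(\tau,\chi)$ are polynomials in the stated generators.
\end{proof}

\subsection{Fibered products.}
We return to the notation of Section \ref{strata}.

\begin{lemma}\label{fibered}
The restriction $h^H(\prod_vN_v)\to h^H(N_\Gamma)$ is surjective. The same holds with $\Aff^V$ in place of $H$.
\end{lemma}

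\begin{proof}
Pull back both spaces along the affine tower $(X')^V\to X^V$, obtaining $N'_\Gamma\subset N'$. Each vertex $v$ now carries a parabolic $Q_v$ opposite to the image $x_v$ of its root flag. The depth of $v$ is its distance from the vertex carrying the first leg. If the depth is positive, let $y_v\in X$ be the image of the other half of the root edge of $v$.

Let $N^0\subset N'$ be the open set where every $y_v$ lies in the big cell of $Q_v$. Let $N^t\subset N^0$ be defined by $x_v=y_v$ for all $v$ of depth between $1$ and $t$. For large $t$ we have $N^t=N'_\Gamma$.

Consider the vector bundle over $N^t$ with fiber $\bigoplus\mathrm{Lie}\,U_{Q_v}$, summed over the vertices of depth $t$. Map it to $N^{t-1}$ by letting $\exp(\xi_v)$ translate the maps and the parabolics at $v$ and at all its descendants. This fixes $Q_v$ and $y_v$, and preserves the conditions defining $N^0$. As $U_{Q_v}$ is simply transitive on the big cell, the map is an isomorphism. It is $H$-equivariant and takes the zero section to $N^t$.

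Thus each restriction $h^H(N^{t-1})\to h^H(N^t)$ is bijective, while restriction to the open set $N^0$ is surjective.
\end{proof}

This proof uses only that the $N_v$ are smooth $G$-varieties with equivariant evaluation maps, compatibly with $H$.

\subsection{Proofs of Theorems \ref{chow} and \ref{ktheory}.}\label{proofs}
Let $n\geq1$. Fix $\Gamma$ and take $\Sigma=\Aut(\Gamma)$. The variety $\prod N_v$ is open in an affine tower over $M$. By Lemmas \ref{generators} and \ref{fibered}, the pullbacks of the $c(\tau,\chi)$ span $h^H(N_\Gamma)$.

The decorated class of $(\Gamma,\tau,\chi)$ is supported on the closure of the stratum $[N_\Gamma/H]$. Away from the strata with more edges, it is the pushforward of this pullback of $c(\tau,\chi)$. Descending induction on the number of edges shows that the decorated classes span $h(\Mn)$.

For $n=0$, let $\pi:\Mb_{0,1}(X,\beta)\to\Mb_{0,0}(X,\beta)$ be the universal curve. In $K$-theory, $\pi_\star\pi^\star c=c$. In Chow theory, and also in cohomology,
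\begin{equation}\label{unpointed}
\pi_\star(-\psi\cdot\pi^\star c)=2c,\qquad\pi_\star(ev^\star[\partial_i]\cdot\pi^\star c)=d_i\,c.
\end{equation}
This proves all the generation statements.

It remains to treat the pairing. Write $\Mb=\Mn$. The preceding arguments apply unchanged to the functor $h(-\times\Mb)$. For the reductive groups $L=\Gm^V\rtimes\Sigma_\tau$ we have $K_0(\BB L\times\Mb)=K_0(\BB L)\otimes K_0(\Mb)$. Therefore exterior products span $K_0(\Mb\times\Mb)$. Write $\Delta_\star\OO=\sum a_j\boxtimes b_j$, and let $\langle\ ,\ \rangle$ be the pairing. Then
$$c=\sum_j\langle c,a_j\rangle\,b_j\qquad\text{for all }c\in K_0(\Mb).$$
So $K_0(\Mb)$ is finitely generated, and its map to $\mathrm{Hom}(K_0(\Mb),\ZZ)$ is split injective. Hence the group is free and the map is an isomorphism. \qed

\section{Good and bad primes}

Put $\gamma=\lfloor\beta/p\rfloor$. The curves $\ell_i$ correspond to the simple roots $\alpha_i$ outside the Levi subgroup of $P$. If $2\varrho_P$ is the sum of the positive roots of the Levi subgroup, then
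$$c_1(X)\cdot\ell_i=2-\langle2\varrho_P,\alpha_i^\vee\rangle\geq2.$$
Equality holds exactly when $\alpha_i$ is adjacent to no simple root of the Levi subgroup. In that case $\ell_i$ is the fiber of a $\PP^1$-bundle from $X$ to a smaller flag variety. So $c_1(X)\cdot\gamma\le2$ means that $\gamma$ is either zero or such a fiber class.

\subsection{The Chow ring at the good primes.}

\begin{lemma}\label{good}
If $n\geq1$ and $c_1(X)\cdot\gamma\leq2$, then $A^\star(\Mn)\otimes\ZZ_{(p)}$ is tautological.
\end{lemma}

\begin{proof}
An automorphism of order $p$ of a stable tree with a leg permutes $p$ disjoint legless branches. By stability their common degree $\delta$ is nonzero, and $p\delta\le\beta$ gives $\delta\le\gamma$.

\emph{The case $\gamma=0$.} All groups $\Aut(\Gamma)$ have order prime to $p$. So pushforward from $[N_\Gamma/\Aff^V]$ to the stratum is surjective over $\ZZ_{(p)}$. By Lemmas \ref{generators}(ii) and \ref{fibered}, the Chow ring of $[N_\Gamma/\Aff^V]$ is spanned by restrictions of tautological classes of $\Mb(\Gamma)$. We conclude by induction on the strata.

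\emph{The case $\gamma=\ell_1$}, the fiber of a $\PP^1$-bundle $\rho:X\to Y$. We use a coarser stratification. Call a legless branch of degree $\ell_1$ a \emph{twig}; by stability it is irreducible. Stratify $\Mn$ by the tree $\Gamma$ obtained from the dual graph by contracting the edges that lead to twigs. This tree has no twigs, so $|\Aut(\Gamma)|$ is prime to $p$.

The stratum is $[\mathcal U/\Aut(\Gamma)]$, where $\mathcal U\subset\Mb(\Gamma)$ is the open substack on which each vertex curve is a smooth curve carrying all the flags, with twigs attached. It suffices to show that tautological classes span $A^\star(\mathcal U)\otimes\ZZ_{(p)}$.

\emph{Step 1: twigs as base points.} Write $X$ as the bundle of lines in $\mathcal E=(\rho_\star\OO(\partial_1))^\vee$. Let $M_v^+$ be the space of relative quasimaps $(f,s)$, where $f:\PP^1\to Y$ has class $\rho_\star\beta_v$ and $s$ is a section of $f^\star\mathcal E(d_{v,1}\infty)$, nonzero at $\infty$ and taken up to scalars.

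Such a section is the same as a divisor in the ruled surface $\PP(f^\star\mathcal E)$, of the appropriate class and not containing the fiber over $\infty$. If $s$ has simple zeros, this divisor is a section of the ruled surface with a twig over each zero. Conversely, given a family of vertex curves, contract the twigs by the linear system of the root point. The map to $Y$ descends, and the curves embed in $\PP(f^\star\mathcal E)$ as a flat family of such divisors.

Therefore $\mathcal U=[N_\Gamma^+/\Aff^V]$. Here $N_\Gamma^+\subset\prod N_v^+$ is cut out by the matching conditions, and $N_v^+$ is a $G$-stable open set in the product of $M_v^+$ with an affine space. It is defined by asking that $s$ have simple zeros, that these and the flags be distinct points, and that the resulting map be stable.

\emph{Step 2: jets of quasimaps.} A pair $(f,s)$ is a section of the bundle over $\PP^1$ with fiber $\mathrm{Tot}\,\mathcal E$, twisted by $\OO(d_{v,1}\infty)$. The group $U_Q\times\Gm$ acts on $\mathrm{Tot}\,\mathcal E$ with a free dense orbit. The complement is the union of the cones over the $\partial_i(Q)$, and $(f,s)$ meets the $i$th cone in degree $d_{v,i}$. We choose $Q$ opposite to the point of $X$ defined by $s(\infty)$, and remove the scalar ambiguity by fixing the vector $s(\infty)$.

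Sequence \eqref{tangent} holds for the Lie algebra of $U_Q\times\Gm$ and the vertical tangent bundle. In particular these sections are unobstructed, and $M^+=\prod M_v^+$ is smooth. The proof of Lemma \ref{key} now applies word for word, with $U_Q\times\Gm$ in place of $U_Q$ and with $m$ given by Lemma \ref{rigid} for $\mathrm{Tot}\,\mathcal E$. Thus every equivariant class on $M^+$ equals $\pi_\star e^\star\alpha$ for a class $\alpha$ on the space $J^+\to S$ of pairs $(g_v,s_v)$ as above, defined only over the $D_v$.

Let $J_Y\to S$ be the space of maps $D_v\to Y$. Forgetting everything about $s_v$ except the line spanned by $s_v(\infty)$ gives a torsor under a vector bundle
$$J^+\to J_Y\times_{Y^V}X^V.$$
So $\alpha$ is a pullback from the target. Hence $\pi_\star e^\star\alpha$ is a pullback from $M_Y\times_{Y^V}X^V$, where $M_Y=\prod\Mor_{\rho_\star\beta_v}(\PP^1,Y)$.

\emph{Step 3: conclusion.} All coordinates of $\rho_\star\beta$ are less than $p$. Apply Lemma \ref{generators}(ii) to $Y$, followed by the projective bundle formula. We find that $A^\star_{\Aff^V}(M^+)\otimes\ZZ_{(p)}$ is generated by the $\psi_v$, the evaluation classes and the $\kappa$ classes of the maps to $Y$. By Lemma \ref{fibered} for the $N_v^+$, these also generate $A^\star(\mathcal U)\otimes\ZZ_{(p)}$. Contracting the twigs is birational on the universal curve, so on $\mathcal U$ the last classes are the $\kappa_{v,0}(\rho^\star\alpha)$. All the generators are therefore tautological.
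\end{proof}

\subsection{Cohomology at the good primes.}
We use two known results.

\begin{fact}[\cite{O1,AHR} and \cite{GP1,LS}]\label{bb}
For a generic one-parameter subgroup of a maximal torus of $G$, the stack $\Mn$ has a filtration by closed substacks whose successive differences are affine fibrations over the fixed components. Each fixed component is $[\prod\overline M_{0,m_v}/\Theta]$. It is indexed by a labeled tree whose edges are covers, of degrees $\delta_e$, of invariant curves. The group $\Theta$ is an extension of the automorphism group of the tree by $\prod\ZZ/\delta_e$, and acts through the former.
\end{fact}

\begin{fact}[\cite{Yu,FY}]\label{basis}
The group $H^\star(\overline M_{0,m},\ZZ)$ has a basis of monomials in the boundary divisors and $-\psi_m$ which is permuted by $S_{m-1}$.
\end{fact}

\begin{lemma}\label{algebraic}
If $n\geq1$ and $c_1(X)\cdot\gamma\le2$, then algebraic classes span $H^\star(\Mn,\ZZ_{(p)})$.
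\end{lemma}

\begin{proof}
Algebraic classes extend from open substacks. By the Gysin sequences of the filtration, it suffices to treat a fixed component $[Z/\Theta]$, where $Z=\prod\overline M_{0,m_v}$. By transfer, we may replace $\Theta$ with a Sylow $p$-subgroup.

The order of $\Theta$ is the product of the $\delta_e$ and of the factorials of the numbers of isomorphic branches at each vertex. A factor divisible by $p$ requires $\gamma=\ell_1$. It comes either from a $p$-fold cover of a curve of class $\ell_1$, or from between $p$ and $2p-1$ twigs at one vertex. As $d_1<2p$, there is at most one such factor. So the Sylow subgroup has order $1$ or $p$, and the first case is settled by Fact \ref{basis}.

In the second case, $\ZZ/p$ either acts trivially on $Z$, or permutes $p$ markings of one factor and fixes its root marking. By Fact \ref{basis}, it permutes a monomial basis of $H^\star(Z)$. The sum over a free orbit is the restriction of the transfer of an algebraic class. A fixed monomial is the top Chern class of an equivariant bundle, namely the direct sum of the line bundles of its factors.

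Let $u$ be the first Chern class of a faithful character. The classes just described generate $H^\star(\ZZ/p,H^\star(Z))$ as a module over $H^\star(\BB\ZZ/p)=\ZZ[u]/(pu)$. Hence the Leray spectral sequence of $[Z/(\ZZ/p)]\to\BB\ZZ/p$ degenerates, and algebraic classes span its abutment.
\end{proof}

\subsection{Curves with identical tails.}
Let $x_0\in X$ be the point fixed by $P$, and let $0\neq\delta\leq\gamma$. Let $\mathcal T\to T=\PP^1$ be a family of one-pointed stable maps of class $\delta$, with the marking mapped to $x_0$.

Take a line contracted to $x_0$. At its point $\infty$, attach a fixed stable map of class $\beta-p\delta$ carrying the $n$ markings. If $\beta=p\delta$ and $n\le1$, attach nothing and put the marking, if there is one, at $\infty$. Call this curve $C_0$. Now attach $p$ copies of $\mathcal T$ at the $p$th roots of unity of the line. When $(n,p)=(0,2)$ and $\beta=2\delta$, shrink $C_0$ to a point to make the result stable.

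Rotating the line permutes the tails. We obtain a morphism
$$\varphi:T\times\BB\ZZ/p\to\Mn.$$
The integral cohomology of the source, reduced modulo $p$, is $\mathbb F_p[u,x]/(x^2)$, where $x$ is the class of a point of $T$.

\begin{lemma}\label{blind}
Modulo $p$, the map $\varphi^\star$ sends all tautological classes into $\mathbb F_p[u]$. If $C_0$ is a point, it kills those of positive degree.
\end{lemma}

\begin{proof}
Transfers along $T\to T\times\BB\ZZ/p$ vanish modulo $p$. Indeed, restriction is surjective, and the transfer of a restriction is multiplication by $p$.

Take a generator $\zeta_{\Gamma\star}\theta$ from Lemma \ref{additive}. Let $T_\Gamma$ be the fibered product of $T$ with $\Mb(\Gamma)$. It parametrizes choices of nodes that cut a fiber according to $\Gamma$. By the refined pullback, $\varphi^\star\zeta_{\Gamma\star}\theta$ is pushed forward from $[T_\Gamma/(\ZZ/p)]$. Split $T_\Gamma=T'\sqcup T''$ into open and closed parts, where $T'$ uses only nodes of $C_0$.

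Order the half-edges of $\Gamma$. At each point of $T''$, some half-edge is a branch lying on a tail, and the first such half-edge singles out one tail. This gives an equivariant map from $T''$ to the set of tails. So the contribution of $T''$ is a transfer.

The scheme $T'$ is a union of copies of $T$ with trivial action. Each contributes $\theta$ times the excess class $\prod(-\psi_f-\psi_{f'})$. All the flags lie on the constant curve $C_0$, so their cotangent and evaluation classes belong to $\mathbb F_p[u]$. A $\kappa$ class is the sum of an integral over a part of $C_0$, which belongs to $\mathbb F_p[u]$, and possibly an integral over the $p$ tails, which is a transfer.

If $C_0$ is a point, then $T'$ is empty unless $\Gamma$ has no flags at all. In that case every $\kappa$ class is a transfer.
\end{proof}

\begin{lemma}\label{tails}
If $c_1(X)\cdot\gamma>2$, one can choose $\delta$, $\mathcal T$ and a subvariety $Z\subset X$ missing $x_0$, such that the pushforward of $ev^\star\OO_Z$ from $\mathcal T$ to $T$ has degree $\pm1$.
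\end{lemma}

\begin{proof}
Choose $\ell_i\leq\gamma$. If $\gamma=\ell_i$, let $\alpha_j$ be a simple root of the Levi subgroup adjacent to $\alpha_i$, and put $\delta=\ell_i$. Otherwise choose $j$, possibly equal to $i$, with $\delta=\ell_i+\ell_j\le\gamma$. Let $B\subset P$ be the Borel subgroup and $P_j$ the minimal parabolic of $\alpha_j$. Consider the Bott--Samelson surface
$$\mathcal S=P_j\times^B\ell_i\to T=P_j/B,$$
with its map to $X$ and its section $P_j\times^B\{x_0\}$.

In the first case the section is contracted to $x_0$, and we take $\mathcal T=\mathcal S$. In the second case the section identifies $T$ with $\ell_j$. Blow up $T\times\ell_j$ at $(x_0,x_0)$, and glue the proper transform of the diagonal to the section of $\mathcal S$. This gives $\mathcal T$, marked by the proper transform of $T\times\{x_0\}$.

If $j\ne i$, then $s_js_i$ is a minimal coset representative, so $\mathcal S$ maps birationally onto a Schubert surface. Let $Z$ be a general translate of the dual Schubert variety of codimension two. Its preimage in $\mathcal T$ is a single transverse point, and the degree is $1$.

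If $j=i$, then $\mathcal S=T\times\ell_i$. Let $Z$ be a general translate of $\partial_i$. It meets $\ell_i$ transversally at one point $y\neq x_0$. Its preimage consists of two copies of $T\times\{y\}$, joined over $y\in T$. The pushforward is $2[\OO_T]-[\OO_y]$, of degree $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Assume (c). For $n\geq1$, Lemmas \ref{good} and \ref{algebraic} give (a) and (b). For $n=0$, either $2$ or some $d_i$ is a unit in $\ZZ_{(p)}$, so \eqref{unpointed} reduces us to $n=1$.

Now assume that (c) fails. It suffices to find a Chow class whose cohomology class is not tautological modulo $p$. We take a Chern class of the perfect complex $F=R\pi_\star ev^\star\OO_Z$ on $\Mn$.

Suppose first that $c_1(X)\cdot\gamma>2$, and take $\mathcal T$ and $Z$ from Lemma \ref{tails}. Let $\mathrm{Reg}$ be the regular representation of $\ZZ/p$. As $Z$ misses $x_0$, the curve $C_0$ and the tails contribute separately, and
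$$\varphi^\star F=F_0\pm\mathrm{Reg}\otimes[\OO_{pt}]$$
with $F_0$ pulled back from $\BB\ZZ/p$. The power sums $\sum_{j=0}^{p-1}j^k$ vanish modulo $p$ for $0\le k<p-1$, and equal $-1$ for $k=p-1$. Hence
$$c(\varphi^\star F)=c(F_0)\Big(1\pm x\sum_{j=0}^{p-1}\frac1{1+ju}\Big)=c(F_0)\big(1\mp xu^{p-1}+\cdots\big).$$
So $\varphi^\star c_p(F)\notin\mathbb F_p[u]$. By Lemma \ref{blind}, the class $c_p(F)$ is not tautological.

The only other case is $(n,p)=(0,2)$ with $\beta=2\ell_i$. Take the constant family of tails $\ell_i$, and let $Z$ be a general translate of $\partial_i$. Then $C_0$ is a point and $\varphi^\star F=\mathrm{Reg}$. Thus $\varphi^\star c_1(F)=u\neq0$, and Lemma \ref{blind} applies again. \qed

\section{Remaining questions}

Theorem \ref{chow} leaves out one case. Our method needs a base point to choose a big cell, and a rational curve of even degree has no natural point.

\begin{question}
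Suppose that $\beta$ is divisible by $2$. Which natural classes must be added to generate $A^\star(\Mb_{0,0}(X,\beta))$ at the prime $2$?
\end{question}

We have also said nothing about relations.

\begin{question}
What are the relations among the classes \eqref{kgen}? Can one select a basis of $K_0(\Mn)$ from them by a combinatorial rule?
\end{question}

\end{document}
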